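\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\usepackage{natbib}
\bibpunct[, ]{(}{)}{,}{a}{}{,}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}
\title{Search and Rescue with Several Targets on a Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} \noindent
In Lidbetter's search and rescue game, $k$ targets are hidden at the vertices of a rooted graph, and each vertex that a Searcher examines may, with a known probability, put an end to her search. She wishes to maximize the probability of finding every target. Solutions are known for all $k$ when there is no graph structure, and for $k=1$ on a tree. We solve the game for every $k$ on every tree, with arbitrary probabilities, for a Searcher who may adapt her search to what she finds. The value has an explicit formula that contains both of the known ones. The same argument solves the cost minimizing expanding search game with $k$ targets on a tree. We also show that computing the value becomes NP-hard if either hypothesis is removed: on trees for a non-adaptive Searcher and any fixed $k \ge 2$, and on general graphs for a single target.
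\end{abstract}

\section{Introduction}

A party that enters a mine to look for trapped workers must advance through a branching system of passages, any of which may collapse. When several people are missing, each rescue forces a decision. The party can stay in the part of the mine that it has already taken a risk to reach, or it can open up another part.

\cite{L20} modeled operations of this kind by the {\em search and rescue game}. A Hider places $k$ targets at the vertices of a rooted graph, and a Searcher examines the vertices one by one, working outwards from the root. She survives the search of a vertex $v$ with probability $p_v$, and her payoff is the probability that she finds all the targets. The main theorem of that paper solves the game for all $k$ when the locations can be searched in any order, which is the case of a star. A second theorem solves it on trees for $k=1$. The paper closes by asking for the solution on trees when $k>1$, and on other graphs when $k=1$. We address both questions.

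With more than one target, it matters whether the Searcher may use what she has found to decide where to go next. Following \cite{LX23}, we call her {\em adaptive} if she may, and {\em non-adaptive} if she must fix the order in advance, as she does in \cite{L20}. Both versions are defined in Section~\ref{sec:prelim}.

In Section~\ref{sec:gen} we solve the adaptive game on an arbitrary tree $G$. We give each vertex an explicit weight, and give a set of leaves the product of the weights on the subtree that joins it to the root. It is optimal for the Hider to choose $k$ leaves with probability proportional to this product. If $T_j$ is the total weight of the sets of $j$ leaves, then the value is
\[
\frac{T_k+T_{k+1}+T_{k+2}+\cdots}{T_k}\prod_{v \in G}p_v .
\]
For a star, and for $k=1$, this recovers the values and Hider strategies of \cite{L20}. Most of the work lies in constructing the Searcher's strategy, which can be carried out with polynomially many arithmetic operations. We prove the result for a class of payoffs that also includes the total cost of the search.

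In Section~\ref{sec:hard} we show that the two hypotheses are needed, unless P $=$ NP. For each fixed $k\ge2$, it is NP-hard to compute the non-adaptive value on trees of height~3. On general graphs it is NP-hard to compute the value even when $k=1$ and every $p_v$ equals $1/2$.

We end this section with the related literature. The closest work is that of \cite{LX23}, who solved the adaptive game with several targets on a cycle with equal probabilities. Product distributions for the Hider, and the distinction between the two kinds of Searcher, appear earlier in \cite{L13}. That paper solved the cost minimizing game with $k$ targets in boxes and also studied it on networks. The cost minimizing game with one target on a tree was solved by \cite{AL13}. Games in which a box may hold several targets are studied by \cite{LL19} and \cite{K26}.

The search and rescue game with one target has been extended in several directions: to polymatroids by \cite{HL23}, to partial orders and correlated risks by \cite{BF23}, and to quiz show games by \cite{YLB26}. NP-hardness is known for the best response problem in expanding search on graphs \citep{AP12}, and for the Searcher's subproblem in a weighted game with several targets and search teams \citep{YB21}. Those results concern a given hiding distribution, whereas ours concern the value of the game. We know of no earlier solution of the game with several targets on general trees.

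\section{Preliminaries} \label{sec:prelim}

Let $G$ be a connected graph with root $O$. We identify subgraphs with their vertex sets. An {\em expanding search} starts at $O$, and each later vertex must be adjacent to one that has already been searched. Each vertex has a probability $p_v \in (0,1]$, and we write $\pi(A)=\prod_{v \in A}p_v$.

The Hider chooses any set $H$ of $k$ vertices, where $k$ is known to both players. Searching a vertex reveals whether it belongs to $H$. A pure strategy for an adaptive Searcher is a rule that chooses the next vertex of an expanding search from the observations made so far. A pure strategy for a non-adaptive Searcher is a single expanding search. Play stops when the last target is found, and the payoff is $\pi(A)$, where $A$ is the set searched by then. The Searcher maximizes and the Hider minimizes. Both games are finite, so they have values in mixed strategies. They coincide when $k=1$.

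\subsection{Forests and Their Weights}

Until Section~\ref{sec:graphs}, $G$ is a tree. A {\em leaf} is a vertex with no children, and as in \cite{L20} we assume that $p_v<1$ at the leaves. Let $G(v)$ consist of $v$ and its descendants. By a {\em forest} we mean a union of disjoint subtrees $G(v)$, and the {\em trees} of a forest are its components. At every stage of the game the unsearched vertices form a forest, and the Searcher may next search the root of any of its trees. We write $L(F)$ for the set of leaves in a forest $F$, and $n(F)=|L(F)|$.

Suppose that each vertex has a weight $z_v>0$, and that
\[
z_v \ge 1 \quad \text{whenever $v$ is not a leaf.}
\]

\begin{definition}
For a forest $F$, a set $H \subseteq L(F)$ and an integer $j$, let
\[
w_F(H)=\prod_{v \in F:\ G(v)\cap H \neq \emptyset} z_v
\qquad\text{and}\qquad
T_j(F)=\sum_{H \subseteq L(F),\ |H|=j} w_F(H).
\]
\end{definition}

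Thus $T_0(F)=1$, and $T_j(F)$ is positive for $0 \le j \le n(F)$ and zero otherwise. For a leaf $v$ we have $T_1(\{v\})=z_v$. If $B$ and $C$ are disjoint forests and $v$ is not a leaf, then
\begin{align}
T_j(B \cup C)&=\sum_m T_m(B)T_{j-m}(C), \label{eq:union}\\
T_j(G(v))&=z_v\,T_j(G(v)-v) \qquad (j \ge 1). \label{eq:root}
\end{align}
We abbreviate the convolution in (\ref{eq:union}) to $T(B)*T(C)$.

\section{A More General Search Game on a Tree} \label{sec:gen}

Fix numbers $b_1,b_2,\ldots \ge 0$. For a forest $F$ and any integer $j$, possibly negative, let
\[
M_j(F)=\sum_{r \ge 1} b_r T_{j+r}(F), \qquad g(F)=M_0(F).
\]
By (\ref{eq:union}), we have $M(B\cup C)=T(B)*M(C)$. Let $\Gamma_g$ be the game with an adaptive Searcher in which she receives $g(F)$, where $F$ is the forest left unsearched when she finds the last target. If $k>n(G)$, the Hider can occupy every leaf and the value is $0$. We will show that otherwise the value is $M_k(G)/T_k(G)$.

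\subsection{Examples} \label{sec:ex}

\subsubsection{The search and rescue game}
Take $b_r=1$ for all $r$, and
\begin{align}
z_v=\frac{1-p_v}{p_v} \ \text{ if $v$ is a leaf}, \qquad
z_v=\frac{1-\pi(G(v))}{p_v-\pi(G(v))} \ge 1 \ \text{ otherwise}. \label{eq:z}
\end{align}
Then $\sum_{j\ge0}T_j(F)=1/\pi(F)$ for every forest. Indeed, this is true for a leaf, it is preserved by (\ref{eq:union}), and it is preserved by (\ref{eq:root}) because $1+z_v(p_v/\pi(G(v))-1)=1/\pi(G(v))$. The probability of success when $F$ is left unsearched is therefore
\begin{align}
\pi(G)/\pi(F)=\pi(G)(1+g(F)), \label{eq:affine}
\end{align}
so the adaptive search and rescue game is equivalent to $\Gamma_g$.

\subsubsection{An additive search game} \label{sec:add}
Suppose that searching $v$ costs $c_v\ge0$, with $c_v>0$ at the leaves, and write $c(A)=\sum_{v\in A}c_v$. Take $z_v=c_v$ at the leaves and $z_v=c(G(v))/(c(G(v))-c_v)$ elsewhere. Then $T_1(F)=c(F)$, by (\ref{eq:union}) and (\ref{eq:root}). With $b_1=1$ and all other $b_r=0$, maximizing $g$ is the same as minimizing the cost of finding all the targets.

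On a star, the payoff $g$ with $b_1>0$ is, up to an additive constant, $\mathbf z$-indexable in the sense of \cite{L20}. Our class does not contain every indexable function, but it covers all the examples in that paper.

\subsection{The Hider's Strategy}

For $k \le n(G)$, let $q$ be the Hider strategy that chooses each set $H$ of $k$ leaves with probability
\[
q_H=w_G(H)/T_k(G).
\]

\begin{lemma} \label{lem:hider}
Against $q$, every adaptive Searcher strategy has expected payoff at most $M_k(G)/T_k(G)$.
\end{lemma}
\begin{proof}
Fix a pure strategy, and let $F_H$ be the forest that it leaves unsearched against a set $H$ of $k$ leaves. For $A \subseteq L(F_H)$ we have
\[
w_G(H)\,w_{F_H}(A) \le w_G(H \cup A).
\]
This is because the two products on the left involve disjoint sets of vertices, all of which appear on the right, and the other vertices that appear on the right are not leaves.

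The pair $(H,A)$ can be recovered from $H\cup A$. To see this, run the strategy with targets at $H \cup A$ until it has found $k$ of them. Its run against $H$ never touches $A$, so the two runs are the same, and the targets found are those of $H$. Hence
\[
\sum_H w_G(H)g(F_H)=\sum_H\ \sum_{\emptyset\neq A \subseteq L(F_H)} b_{|A|}\,w_G(H)w_{F_H}(A)
\le \sum_{r\ge1}b_rT_{k+r}(G).
\]
Dividing by $T_k(G)$ gives the result.
\end{proof}

\subsection{A Convexity Property}

The Searcher's strategy depends on some inequalities for the numbers $T_j$. The use of determinants under convolution below is a standard technique from the theory of total positivity \citep{Karlin}. The point particular to our problem is that the inequalities also survive the operation (\ref{eq:root}).

Let $F$ be a forest with $n$ leaves. Write $T_j=T_j(F)$, and let $a_j=a_j(F)=T_{j+1}/T_j$ for $0 \le j \le n$. For a sequence $Y=(Y_j)_{j \in \mathbb Z}$ and integers $i<j<l$, put
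\[
D_F(Y;i,j,l)=\det\begin{pmatrix} T_{i+1}&T_{j+1}&T_{l+1}\\ T_i&T_j&T_l\\ Y_i&Y_j&Y_l\end{pmatrix}.
\]

\begin{definition}
The sequence $Y$ is {\em $F$-convex} if $D_F(Y;j-1,j,j+1)\ge0$ for $1 \le j \le n-1$. The forest $F$ is {\em regular} if the two sequences $(jT_j)$ and $(T_{j-1})$ are $F$-convex.
\end{definition}

If $0 \le i<j<l\le n$ and we write $\phi_j=Y_j/T_j$, then
\[
\frac{D_F(Y;i,j,l)}{T_iT_jT_l}=\phi_i(a_j-a_l)-\phi_j(a_i-a_l)+\phi_l(a_i-a_j).
\]
So $(jT_j)$ is $F$-convex exactly when $a_{j-1}-2a_j+a_{j+1}\ge0$ for $1\le j\le n-1$. Since $a_{n-1}>0=a_n$, this implies $a_0>a_1>\cdots>a_n$, and hence
\begin{align}
T_{i+1}T_j \ge T_iT_{j+1} \quad\text{for all integers } i<j. \label{eq:lc}
\end{align}
In that case, $Y$ is $F$-convex if and only if $Y_j/T_j$ is a convex function of $a_j$ for $0\le j\le n$.

\begin{lemma} \label{lem:conv}
Let $B$ and $C$ be disjoint non-empty regular forests, and let $Y$ be either of the sequences $(jT_j(B))$ and $(T_{j-1}(B))$.
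\begin{enumerate}
\item[(i)] $D_B(Y;i,j,l)\ge0$ for all integers $i<j<l$. (This part does not involve $C$.)
\item[(ii)] $Y*T(C)$ is $(B\cup C)$-convex, and $B\cup C$ is regular.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), write $T_j=T_j(B)$. If all three indices lie between $0$ and $n(B)$, the inequality is convexity. If $i<-1$, the first column is zero. If $l>n(B)$, the determinant is $Y_l(T_{i+1}T_j-T_iT_{j+1})$, which is non-negative by (\ref{eq:lc}). If $i=-1$ and $l\le n(B)$, it is $T_jY_l-T_lY_j$. This is non-negative because $Y_j/T_j$ increases with $j$ for both choices of $Y$.

For (ii), the matrix in $D_{B\cup C}(Y*T(C);j-1,j,j+1)$ is the product of the matrix with columns $(T_{i+1}(B),T_i(B),Y_i)^{\top}$ and the matrix with rows $(T_{j-1-i}(C),T_{j-i}(C),T_{j+1-i}(C))$, both indexed by $i$. The Cauchy--Binet formula expresses its determinant as
\[
\sum_{i_1<i_2<i_3} D_B(Y;i_1,i_2,i_3)\,D_C(Y';\,j-i_3,\,j-i_2,\,j-i_1), \qquad Y'_m=T_{m-1}(C).
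\]
To obtain the second factor we reversed both the rows and the columns of the minor, and transposed it. Every term is non-negative by (i).

Finally, $(T_{j-1}(B\cup C))$ is the convolution of $(T_{j-1}(B))$ with $T(C)$. The sequence $(jT_j(B\cup C))$ is the sum of $(jT_j(B))*T(C)$ and $(jT_j(C))*T(B)$. So $B\cup C$ is regular.
\end{proof}

To pass through (\ref{eq:root}), we carry two more inequalities in the induction. For a sequence $x$, let
\[
\alpha(x)=x_1^2-2x_2, \qquad \Phi(x)=x_2^3-2x_1x_2x_3+x_1^2x_4 .
\]

\begin{lemma} \label{lem:regular}
Every non-empty forest $F$ is regular and satisfies $\alpha(T(F))\ge0$ and $\Phi(T(F))\ge0$.
\end{lemma}
\begin{proof}
We use induction on the number of vertices. The case of a single leaf is trivial.

Suppose that $F=G(v)$, where $v$ is not a leaf. Passing from $F-v$ to $F$ multiplies every $T_j$ with $j\ge1$ by $z_v\ge1$. This preserves $\alpha\ge0$ and $\Phi\ge0$. It multiplies $a_0$ by $z_v$ and fixes the other $a_j$, so $(jT_j)$ is $F$-convex and (\ref{eq:lc}) holds. For $Y_j=T_{j-1}$, the determinant $D_F(Y;j-1,j,j+1)$ is multiplied by $z_v^3$ when $j\ge3$. For $j=1$ and $j=2$ it equals
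\[
T_1\alpha(T)+T_3 \qquad\text{and}\qquad \Phi(T)+(T_3^2-T_2T_4),
\]
respectively, and both are non-negative.

Otherwise $F=B\cup C$ for disjoint non-empty forests $B$ and $C$, and $F$ is regular by Lemma~\ref{lem:conv}. Let $x=T(B)$ and $y=T(C)$. Then $\alpha(x*y)=\alpha(x)+\alpha(y)\ge0$. Expanding $\Phi(x*y)$, and collecting terms according to the sum of the subscripts of $y$, gives
\begin{align}
\Phi(x*y)=\Psi(x,y)+\Psi(y,x)+\big(x_1\alpha(x)+x_3\big)\big(y_1\alpha(y)+y_3\big)-x_3y_3, \label{eq:Phi}
\end{align}
where
\begin{align*}
\Psi(x,y)&=\Phi(x)+y_1\Phi_1(x)+y_2\Phi_2(x)+\alpha(y)\big(x_2\alpha(x)+x_4\big),\\
\Phi_1(x)&=x_1x_2^2-x_1^2x_3-2x_2x_3+2x_1x_4,\\
\Phi_2(x)&=x_1^2x_2-x_2^2-2x_1x_3+2x_4 .
\end{align*}
Put $\beta=x_2^2-x_1x_3$, which is non-negative by (\ref{eq:lc}). We have $x_1>0$ and
\[
x_1\Phi_1(x)=2\Phi(x)+\alpha(x)\beta, \qquad
x_1^2\Phi_2(x)=2\Phi(x)+\alpha(x)\big(x_2\alpha(x)+x_2^2+2\beta\big).
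\]
So $\Psi(x,y)\ge0$, and likewise $\Psi(y,x)\ge0$. The product in (\ref{eq:Phi}) is at least $x_3y_3$, and therefore $\Phi(x*y)\ge0$.
\end{proof}

A {\em price} on a forest $F$ is a function $\theta:F\to\mathbb R$ that is constant on each tree of $F$. We write $\theta(H)=\sum_{v\in H}\theta(v)$ and
\[
N_j(F,\theta)=\sum_{H\subseteq L(F),\ |H|=j}w_F(H)\theta(H), \qquad S_j(F,\theta)=M_j(F)-N_j(F,\theta).
\]
The next lemma is the form in which we use regularity.

\begin{lemma} \label{lem:U}
Let $\theta$ be a price on $F$, and let $x\ge\max\theta$. For any $k$, the sequence with terms
\[
U_j=S_j(F,\theta)+(j-k)\,x\,T_j(F)
\]
is $F$-convex.
\end{lemma}
\begin{proof}
We have $U_j=\sum_r b_rT_{j+r}+N_j(F,x-\theta)-kxT_j$, and $D_F$ is linear in its sequence argument. The sequences $(T_j)$ and $(T_{j+1})$ contribute zero. For $r\ge2$, exchanging the first two rows, reversing the columns and transposing shows that
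\[
D_F\big((T_{m+r})_m;\,j-1,j,j+1\big)=D_F\big((T_{m-1})_m;\,j,j+1,j+r\big).
\]
This is non-negative by Lemma~\ref{lem:conv}(i). Lastly, $N(F,x-\theta)$ is a non-negative combination of the sequences $(jT_j(B))*T(F-B)$, where $B$ runs over the trees of $F$. These are $F$-convex by Lemmas~\ref{lem:conv} and~\ref{lem:regular}.
\end{proof}

\subsection{The Searcher's Strategy}

After finding a target, the Searcher may have to favor some parts of the remaining forest, to make up for her earlier choices. We therefore construct strategies that guarantee a payoff $\theta(H)$ against each $H$, for a family of prices $\theta$ that is large enough to support an induction. For $k=1$, the idea of writing a vector of payoffs as a mixture of vectors attached to orderings is familiar from the polymatroid approach of \cite{ADPS09} and \cite{HL23}.

A {\em plan} is a list $\mathcal B=(B_1,\ldots,B_m)$ of disjoint non-empty forests, called {\em blocks}. Its {\em tails} are the forests $F_i=B_i\cup\cdots\cup B_m$, and we say that it is a plan for $F_1$.

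\begin{definition}
For $k \ge 1$, the {\em $k$-index} of $\mathcal B$ is the price $\theta$ on $F_1$ that takes a constant value $\theta_i$ on each $B_i$, defined for $i=m,m-1,\ldots,1$ as follows. If $n(F_i)\le k$, then $\theta_i=0$. Otherwise $\theta_i$ is chosen so that $S_k(F_i,\theta)=0$.
\end{definition}

In the second case $S_k(F_i,\theta)$ is a strictly decreasing affine function of $\theta_i$, so $\theta_i$ is uniquely determined. Let $d_i=S_{k-1}(F_i,\theta)/T_{k-1}(F_i)$ if $n(F_i)\ge k$, and $d_i=0$ otherwise. We also set $F_{m+1}=\emptyset$ and $d_{m+1}=0$. Since $M_j(F)=0$ for $j\ge n(F)$, in all cases
\begin{align}
S_k(F_i,\theta)=0 \qquad\text{and}\qquad S_{k-1}(F_i,\theta)=d_i\,T_{k-1}(F_i). \label{eq:tight}
\end{align}

\begin{lemma} \label{lem:interlace}
For every plan and every $k\ge1$,
\[
d_1\ge\theta_1\ge d_2\ge\theta_2\ge\cdots\ge d_m\ge\theta_m\ge d_{m+1}=0.
\]
\end{lemma}
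\begin{proof}
By induction on the number of blocks, it is enough to prove $d_1\ge\theta_1\ge d_2$, given the later inequalities. Write $B=B_1$ and $C=F_2$. If $n(F_1)\le k$, then $\theta=0$, $d_2=0$ and $d_1\ge0$. So assume that $n(B)+n(C)>k$.

For real $x$, let $U_j=S_j(C,\theta)+(j-k)xT_j(C)$, and let $\theta^x$ be the price equal to $x$ on $B$ and to $\theta$ on $C$. By convolution,
\[
S_j(F_1,\theta^x)=\sum_{r\ge0}T_r(B)\big(S_{j-r}(C,\theta)-rxT_{j-r}(C)\big).
\]
In particular,
\begin{align}
S_k(F_1,\theta^x)&=\sum_{r\ge0}T_r(B)\,U_{k-r}, \label{eq:sum1}\\
S_{k-1}(F_1,\theta^x)-xT_{k-1}(F_1)&=\sum_{r\ge0}T_{r-1}(B)\,U_{k-r}. \label{eq:sum2}
\end{align}
We have $U_j=M_j(C)\ge0$ for $j<0$, and $U_j=0$ for $j>n(C)$. If $x\ge d_2$, then $x\ge\theta$ on $C$. By Lemma~\ref{lem:U}, $U_j/T_j(C)$ is then a convex function of $a_j(C)$ for $0\le j\le n(C)$. (This is vacuous if $C$ is empty.)

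First take $x=d_2$. If $n(C)<k$, then $x=0$ and $U_j=M_j(C)\ge0$ for all $j$. If $n(C)\ge k$, then $U_{k-1}=U_k=0$ by (\ref{eq:tight}), and convexity again gives $U_j\ge0$ for all $j$. So (\ref{eq:sum1}) is non-negative at $x=d_2$. It is strictly decreasing in $x$ and vanishes at $\theta_1$, and hence $\theta_1\ge d_2$.

Now take $x=\theta_1$, so that (\ref{eq:sum1}) is zero. To prove $d_1\ge\theta_1$ we must show that (\ref{eq:sum2}) is non-negative. This is clear if $U_j\ge0$ for all $j\le k$. Otherwise, let $j_0$ be the least index with $U_{j_0}<0$, and let $h=\min\{k,n(C)\}$, so that $0\le j_0\le h$. We have $U_h=(h-k)xT_h(C)\le0$. By convexity,
\[
U_j<0 \ \text{ for } j_0\le j<h, \qquad U_j\le0 \ \text{ for } j_0\le j\le k.
\]
Let $r_0=k-j_0$. If $r_0>n(B)$, then no term of (\ref{eq:sum1}) is positive, and the term with $r=n(B)$ is negative because $j_0<k-n(B)<h$. This is impossible, so $r_0\le n(B)$, and we may define $\lambda=T_{r_0-1}(B)/T_{r_0}(B)$.

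By (\ref{eq:lc}), the number $T_{r-1}(B)-\lambda T_r(B)$ is non-positive for $0\le r\le r_0$ and non-negative for $r>r_0$. The same is true of $U_{k-r}$. Therefore
\[
\sum_{r\ge0}T_{r-1}(B)U_{k-r}=\sum_{r\ge0}\big(T_{r-1}(B)-\lambda T_r(B)\big)U_{k-r}\ge0,
\]
as required.
\end{proof}

\begin{lemma} \label{lem:decomp}
Let $(B_1,\ldots,B_m)$ be a plan for $F$, where $n(F)\ge k \ge 1$. Let $\eta$ be a price that takes values $\eta_1\ge\cdots\ge\eta_m\ge0$ on the blocks. Suppose that $S_k(F_i,\eta)\le0$ for every $i$, with equality for $i=1$. Then $\eta$ is a convex combination of the $k$-indices of at most $m$ plans for $F$.
\end{lemma}
\begin{proof}
We use induction on $m$. If two consecutive values of $\eta$ are equal, we merge their blocks and apply the induction hypothesis. So assume that the values are strictly decreasing.

Let $\theta$ be the $k$-index of the plan, and let $\delta=\eta-\theta$. By (\ref{eq:tight}), we have $N_k(F_i,\delta)=-S_k(F_i,\eta)\ge0$, with equality for $i=1$. Also $\delta_m\ge0$. This follows from the case $i=m$ if $n(B_m)>k$, and from $\theta_m=0$ otherwise.

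If $\delta_1\ge\cdots\ge\delta_m$, then $\delta\ge0$. Every leaf lies in some set of $k$ leaves, so $N_k(F,\delta)=0$ forces $\delta=0$, and $\eta=\theta$. This covers the case $m=1$.

Otherwise, there is a largest $t>0$ for which the values of $\eta'=\eta+t\delta$ are non-increasing. We have $\eta'_m\ge0$ and $S_k(F_i,\eta')=(1+t)S_k(F_i,\eta)$, so $\eta'$ satisfies the hypotheses. Two of its consecutive values are equal, so it is a convex combination of at most $m-1$ indices. Since $\eta=(\eta'+t\theta)/(1+t)$, the lemma follows.
\end{proof}

We call a price $\theta$ on $F$ {\em $k$-attainable} if the Searcher, starting with $F$ unsearched and $k$ targets to find, has a mixed adaptive strategy whose expected payoff is at least $\theta(H)$ against every set $H$ of $k$ vertices of $F$. Here $H$ need not consist of leaves. By mixing strategies, a convex combination of $k$-attainable prices on $F$ is $k$-attainable.

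\begin{lemma} \label{lem:searcher}
For every $k\ge1$, the $k$-index of every plan is $k$-attainable.
\end{lemma}
\begin{proof}
Let $(B_1,\ldots,B_m)$ be a plan for $F$, with $k$-index $\theta$. We use induction on $|F|$, for all $k$ simultaneously, and for fixed $F$ on $|B_1|$. If $n(F)\le k$, then $\theta=0$ and any strategy will do. So assume that $n(F)>k$.

\textbf{Case 1.} The block $B_1$ has more than one tree. Split it into non-empty forests $B'$ and $B''$, and consider the plans $(B',B'',B_2,\ldots,B_m)$ and $(B'',B',B_2,\ldots,B_m)$. Their $k$-indices are $k$-attainable by induction, and they agree with $\theta$ on $F_2$. By Lemma~\ref{lem:interlace}, the first index is at least as large on $B'$ as on $B''$, and the reverse holds for the second. So some convex combination $\eta$ of the two is constant on $B_1$. As $S_k(F,\eta)=0$, this constant is $\theta_1$, and $\eta=\theta$.

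\textbf{Case 2.} The block $B_1$ is a single tree $G(v)$. The Searcher searches $v$. Let $\mathcal B'$ be the plan for $F'=F-v$ obtained by deleting $v$ from $B_1$, and dropping this block if it becomes empty. Write $F'_i$ and $d'_i$ for its tails and the corresponding numbers in (\ref{eq:tight}). We claim that
\begin{align}
\text{the $k$-index of $\mathcal B'$ is the restriction of $\theta$, \quad and \quad} \theta_1\le d'_1. \label{eq:claim}
\end{align}
We use (\ref{eq:sum1}) with $x=\theta_1$, noting that $U_k=0$. If $v$ is a leaf, the first assertion is immediate. Also (\ref{eq:sum1}) reads $0=z_vU_{k-1}$, and since $n(F_2)\ge k$ this gives $\theta_1=d_2=d'_1$. If $v$ is not a leaf, then (\ref{eq:root}) and (\ref{eq:sum1}) give $0=S_k(F,\theta)=z_vS_k(F',\theta)$. This proves the first assertion, and the second follows from Lemma~\ref{lem:interlace}.

If $v$ holds no target, the Searcher continues with a strategy that attains $\theta$ on $F'$. Such a strategy exists by (\ref{eq:claim}) and induction. If $v$ holds a target and $k=1$, the game ends with payoff $g(F')=S_0(F',\theta)=d'_1\ge\theta_1$.

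Finally, suppose that $v$ holds a target and $k\ge2$. Define a price on $F'$ by
\[
\eta=\theta+\frac{d'_1}{k-1}.
\]
By Lemma~\ref{lem:interlace}, it is non-negative and non-increasing along $\mathcal B'$, and
\[
S_{k-1}(F'_i,\eta)=(d'_i-d'_1)\,T_{k-1}(F'_i)\le0,
\]
with equality for $i=1$. By Lemma~\ref{lem:decomp}, $\eta$ is a convex combination of $(k-1)$-indices of plans for $F'$, so it is $(k-1)$-attainable by induction. A strategy that attains it has expected payoff at least $\eta(H-v)=\theta(H-v)+d'_1\ge\theta(H)$.
\end{proof}

\subsection{Solution to the Game $\Gamma_g$}

\begin{theorem} \label{thm:main}
For every tree $G$ and $1\le k\le n(G)$, the value of $\Gamma_g$ is $M_k(G)/T_k(G)$, and $q$ is optimal for the Hider. The strategy of Lemma~\ref{lem:searcher} for the plan with the single block $G$ is optimal for the Searcher. The value can be computed, and this strategy played, with a number of arithmetic operations and random choices that is polynomial in $|G|$.
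\end{theorem}
\begin{proof}
The $k$-index of the plan $(G)$ is the constant $M_k(G)/(kT_k(G))$. By Lemma~\ref{lem:searcher}, the Searcher can guarantee $M_k(G)/T_k(G)$ against every set of $k$ vertices. Lemma~\ref{lem:hider} gives the matching upper bound.

The numbers $T_j$ and $M_j$, and the index of any plan, are computed by (\ref{eq:union}), (\ref{eq:root}) and the convolution formula preceding (\ref{eq:sum1}). For each vertex that she searches, the Searcher uses Case~1 at most $|G|$ times and Lemma~\ref{lem:decomp} at most once. The latter requires at most $|G|$ indices.
\end{proof}

For the additive game of Section~\ref{sec:add}, the theorem says that the minimax expected cost of finding $k$ targets is $c(G)-T_{k+1}(G)/T_k(G)$. For the search and rescue game, (\ref{eq:affine}) gives the following.

\begin{theorem} \label{thm:SR}
Let $G$ be a tree with the weights (\ref{eq:z}), and let $1\le k\le n(G)$. The search and rescue game with $k$ targets and an adaptive Searcher has value
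\[
V_k=\pi(G)\,\frac{\sum_{j\ge k}T_j(G)}{T_k(G)}=\frac{1-\pi(G)\sum_{j<k}T_j(G)}{T_k(G)}.
\]
The strategies of Theorem~\ref{thm:main} are optimal.
\end{theorem}

On a star, $q_H$ is proportional to $\prod_{v\in H}(1-p_v)/p_v$. For $k=1$ we have $T_1(G)=(1-\pi(G))/V_1$, and $q$ chooses between branches in proportion to this quantity. These are the two Hider strategies found by \cite{L20}.

We illustrate the theorem with $k=2$ on the tree whose root has two children, each with two leaves. Let $p_O=1$, and let $p_v=1/2$ elsewhere. The weights are $7/3$ at the children of the root and $1$ elsewhere, so
\[
T_2=238/9,\qquad T_3=196/9,\qquad T_4=49/9,\qquad V_2=\frac1{64}\cdot\frac{69}{34}.
\]
The Hider chooses each of the two pairs of sibling leaves with probability $3/34$, and each of the other four pairs with probability $7/34$.

The Searcher begins by going to a random leaf. If it is empty, she searches its sibling. If it holds a target, she searches its sibling next with probability $y$, and otherwise leaves the sibling until last. The leaves of the other branch are searched in random order. Her payoff is $(1+7y/2)/64$ against siblings and $(9/4-3y/4)/64$ against the other pairs, and both equal $V_2$ when $y=5/17$. Playing optimally in the one-target game that remains after the first rescue would give $y=4/17$ instead. This is why Lemma~\ref{lem:searcher} has to deal with prices that are not constant.

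\section{Non-Adaptive Search and General Graphs} \label{sec:hard}

We now remove each hypothesis of Theorem~\ref{thm:SR} in turn. The probabilities are rational and written in binary, and the problem is to decide whether the value is at least a given rational number. We use the NP-completeness of two problems \citep{GJ79}. The first is graph 3-colorability. The second is {\em balanced partition}: given positive integers $l_1,\ldots,l_{2m}$, decide whether some $m$ of them sum to half of the total.

\subsection{Non-Adaptive Search on a Tree}

\begin{theorem} \label{thm:nonadaptive}
For each fixed $k\ge2$, it is NP-hard to compute the value of the non-adaptive search and rescue game on trees of height $3$.
\end{theorem}
\begin{proof}
We first work with the additive game, in which the payoff is the total cost of the unsearched vertices. Given an instance of balanced partition, let
\[
\Delta=3\sum_i l_i,\qquad \gamma_i=\Delta+l_i,\qquad K=\sum_i\gamma_i,\qquad W^*=\frac{9K}{16}-\frac{\Delta}{2}.
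\]
Then $l_i<\Delta/3$ and $0<W^*<K$. A set $X$ solves the instance if and only if $\sum_{i\in X}\gamma_i=K/2$.

The root has cost $0$ and children $s_1,\ldots,s_k$, each of cost $64kK^3$. The vertices $s_3,\ldots,s_k$ are leaves. The children of $s_2$ are two leaves $u$ and $u'$, each of cost $c_u=(K-\Delta)/2$. The vertex $s_1$ has $2m$ children. The $i$th has cost $\Delta-l_i$, and its children are two leaves of cost $l_i$. We call these three vertices the $i$th {\em cherry}; its total cost is $\gamma_i$. Let $W$ be the non-adaptive value.

\medskip\noindent
{\em If there is a solution, then $W\ge W^*-1/(64K)$.} Use the solution to divide the cherries into two halves of cost $K/2$. Consider the strategy that searches $O,s_1,\ldots,s_k$, then a random one of $u$ and $u'$, then a random half, then the other of $u$ and $u'$, and then the other half. Within a half, the cherries are searched one after another in uniformly random order, with the leaves of each cherry in random order.

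Suppose that $H$ meets all $k$ branches $G(s_j)$. Moving a target down to a leaf cannot increase the payoff, so assume that the targets are at leaves, one of them in cherry $i$. The expected cost of the vertices that follow this leaf in its own half is
\[
e=(K/2-\gamma_i)/2+l_i/2=K/4-\Delta/2 .
\]
So the expected payoff is $\frac12e+\frac14(e+c_u+K/2)+\frac14(K/2)=W^*$.

Now modify the strategy so that, with probability $1/(64K^2)$, the Searcher instead leaves a uniformly random branch $G(s_j)$ until last. If $H$ misses a branch, her expected payoff is at least $K$. Otherwise it is at least $(1-1/(64K^2))W^*$. This proves the bound.

\medskip\noindent
{\em If there is no solution, then $W\le W^*-1/(16K)$.} The Hider places targets at $s_3,\ldots,s_k$ and at a random one of $u$ and $u'$. Independently, he places one target in a cherry, choosing each leaf of cherry $i$ with probability $\gamma_i/(2K)$.

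Consider a best response, in which we may assume that $u$ precedes $u'$. The vertices $O,s_1,\ldots,s_k,u$ are always searched before play stops, so moving them to the front does no harm. The expected payoff is then
\[
\sum_v c_v\,Y(v)\,\omega(v),
\]
where the sum is over the other vertices. Here $Y(v)$ is the probability that the target in the cherries strictly precedes $v$, and $\omega(v)$ is $1/2$ up to and including $u'$ and $1$ afterwards.

Postponing the top vertex of a cherry until just before its first leaf also does no harm. So we may assume that cherry $i$ is searched in two unbroken pieces, of costs $\Delta$ and $l=l_i$, each holding the target with probability $y=\gamma_i/(2K)$.

Suppose that a non-empty stretch $R$ of the search lies between these pieces. Let $Y_0$ be the value of $Y$ on the first piece, and let $y_R$ be the probability that the target in the cherries lies in $R$. Let $\omega_0\le\omega_1$ be the values of $\omega$ on the two pieces, and let $\hat c=\sum_{v\in R}c_v\omega(v)$. Moving the first piece to just after $R$, or the second piece to just before $R$, changes the payoff by
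\[
\Delta\big((Y_0+y_R)\omega_1-Y_0\omega_0\big)-y\hat c
\quad\text{or}\quad
y\hat c-l\big((Y_0+y+y_R)\omega_1-(Y_0+y)\omega_0\big),
\]
respectively. The sum of the two changes is
\[
(\Delta-l)\big((Y_0+y_R)\omega_1-Y_0\omega_0\big)-ly(\omega_1-\omega_0).
\]
If $u'\notin R$, then $\omega_0=\omega_1$ and $y_R>0$, so the sum is positive. If $u'\in R$ and $Y_0+y_R>0$, then $Y_0+y_R\ge\Delta/(2K)$, and the sum is at least $(\Delta^2-2l\Delta-l^2)/(4K)>0$. In the remaining case $R=\{u'\}$ and $Y_0=0$, and the second change is $y(c_u-l)/2>0$. Each case contradicts optimality, so every cherry is searched without interruption.

The sum of $c_vY(v)$ over an initial sequence of cherries with total cost $t$ is
\[
\frac1K\Big(\sum_{i<j}\gamma_i\gamma_j+\frac12\sum_i l_i\gamma_i\Big)=\frac{t(t-\Delta)}{2K},
\]
where $i$ and $j$ range over those cherries. Hence, if $t$ is the cost of the cherries that precede $u'$, the expected payoff is
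\[
\frac{K-\Delta}{2}-\frac{t(t-\Delta)}{4K}+\frac{c_ut}{2K}=W^*-\frac{(t-K/2)^2}{4K}.
\]
Since there is no solution, $|t-K/2|\ge1/2$, and the bound follows.

\medskip\noindent
{\em Passing to probabilities.} Let $\mu=c(G)$, $\varepsilon=1/(64K\mu^2)$ and $p_v=1/(1+\varepsilon c_v)$. Since $\varepsilon\mu\le1$, every forest satisfies
\[
1+\varepsilon c(F)\le1/\pi(F)\le \exp(\varepsilon c(F))\le1+\varepsilon c(F)+\varepsilon^2\mu^2 .
\]
So the value $V$ of the non-adaptive search and rescue game satisfies
\[
W\le \frac{V/\pi(G)-1}{\varepsilon}\le W+\frac1{64K}.
\]
The middle expression is at least $W^*-1/(64K)$ if and only if the instance has a solution. All the numbers involved have polynomial length.
\end{proof}

\subsection{One Target on a General Graph} \label{sec:graphs}

\begin{theorem} \label{thm:graphs}
It is NP-hard to compute the value of the search and rescue game with $k=1$, even on bipartite graphs with $p_v=1/2$ for every vertex.
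\end{theorem}
\begin{proof}
Let $J$ be a graph with at least one edge. Let $s$ be its total number of vertices and edges, and let $r\ge3$ exceed its maximum degree. We form a ground set with an element $(e,c)$ for every edge $e$ and color $c\in\mathbb Z_3$. We add $r-\deg(v)$ private elements for every vertex $v$, and $r-1$ private elements for every edge. There are $sr$ elements in all.

Let $A(v,c)$ consist of the private elements of $v$ and the elements $(e,c)$ with $e$ incident to $v$. Let $A(e,c)$ consist of the private elements of $e$ together with $(e,c)$. This is an indexed family of $3s$ sets of size $r$.

If $s$ of these sets cover the ground set, then they partition it. They then include exactly one set $A(v,c)$ for each $v$, and these sets define a proper 3-coloring of $J$. Conversely, a proper 3-coloring yields a partition when each edge is given the color missing from its ends. The three cyclic shifts of the coloring yield three partitions, which between them use each of the $3s$ sets exactly once.

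Let $G$ have a root, a vertex for each set and a vertex for each element. Join each set to the root and to its elements. In any expanding search, every element is preceded by a set that contains it. So the $j$th element to be searched is in position at least $1+j+\lceil j/r\rceil$. A Hider who chooses an element uniformly therefore holds the payoff to at most
\[
V^*=\frac1{sr}\sum_{j=1}^{sr}2^{-1-j-\lceil j/r\rceil}=\frac{(1-2^{-r})Z}{sr},
\qquad\text{where } Z=\sum_{i=0}^{s-1}2^{-2-i(r+1)}.
\]
A search can achieve $V^*$ against this strategy only if $s$ sets cover the ground set. So the value is less than $V^*$ if $J$ is not 3-colorable.

If $J$ is 3-colorable, the Searcher picks one of the three partitions uniformly. She searches its sets in uniformly random order, following each set by its elements in uniformly random order, and leaves the other sets until last. Her payoff is $V^*$ against each element, at least $Z/(3s)>V^*$ against each set, and $1/2>V^*$ against the root. So the value is at least $V^*$ if and only if $J$ is 3-colorable.
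\end{proof}

\section{Conclusion}

We have solved the search and rescue game on trees, for any number of targets and an adaptive Searcher. For a non-adaptive Searcher on trees, and for one target on general graphs, we have shown that the value cannot be computed in polynomial time unless P $=$ NP.

Some questions remain. Our reductions concern exact computation, and it would be interesting to know how well the two hard problems can be approximated. It is also natural to ask whether the adaptive game with arbitrary $k$ is tractable on graphs that are close to trees, such as cycles with unequal probabilities. Finally, we do not know whether the condition $b_r\ge0$ in Theorem~\ref{thm:main} can be weakened to monotonicity of $g$.

\begin{thebibliography}{99}

\bibitem[Agnetis et~al.(2009)]{ADPS09}
Agnetis A, Detti P, Pranzo M, Sodhi MS (2009) Sequencing unreliable jobs on parallel machines. {\em Journal of Scheduling} 12:45--54.

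\bibitem[Alpern and Lidbetter(2013)]{AL13}
Alpern S, Lidbetter T (2013) Mining coal or finding terrorists: The expanding search paradigm. {\em Operations Research} 61(2):265--279.

\bibitem[Averbakh and Pereira(2012)]{AP12}
Averbakh I, Pereira J (2012) The flowtime network construction problem. {\em IIE Transactions} 44(8):681--694.

\bibitem[Brethouwer and Fokkink(2023)]{BF23}
Brethouwer J-T, Fokkink R (2023) Search and rescue on a poset. arXiv:2312.06622.

\bibitem[Garey and Johnson(1979)]{GJ79}
Garey MR, Johnson DS (1979) {\em Computers and Intractability: A Guide to the Theory of NP-Completeness}. Freeman, San Francisco.

\bibitem[Hellerstein and Lidbetter(2023)]{HL23}
Hellerstein L, Lidbetter T (2023) A game theoretic approach to a problem in polymatroid maximization. {\em European Journal of Operational Research} 305(2):979--988.

\bibitem[Karlin(1968)]{Karlin}
Karlin S (1968) {\em Total Positivity}, Volume I. Stanford University Press, Stanford.

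\bibitem[Kleiner(2026)]{K26}
Kleiner I (2026) An exact solution of the two-ball multi-look search game with three boxes and heterogeneous costs. arXiv:2608.05406.

\bibitem[Lidbetter(2013)]{L13}
Lidbetter T (2013) Search games with multiple hidden objects. {\em SIAM Journal on Control and Optimization} 51(4):3056--3074.

\bibitem[Lidbetter(2020)]{L20}
Lidbetter T (2020) Search and rescue in the face of uncertain threats. {\em European Journal of Operational Research} 285(3):1153--1160. arXiv:1902.05432.

\bibitem[Lidbetter and Lin(2019)]{LL19}
Lidbetter T, Lin KY (2019) Searching for multiple objects in multiple locations. {\em European Journal of Operational Research} 278(2):709--720.

\bibitem[Lidbetter and Xie(2023)]{LX23}
Lidbetter T, Xie Y (2023) The search and rescue game on a cycle. {\em Theoretical Computer Science}. arXiv:2208.00482.

\bibitem[Yao et~al.(2026)]{YLB26}
Yao M, Lidbetter T, Baykal-G\"ursoy M (2026) Quiz show games: Searching with bimodal hiding. arXiv:2607.12867.

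\bibitem[Yolmeh and Baykal-G\"ursoy(2021)]{YB21}
Yolmeh A, Baykal-G\"ursoy M (2021) Weighted network search games with multiple hidden objects and multiple search teams. {\em European Journal of Operational Research} 289(1):338--349.

\end{thebibliography}
\end{document}
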